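# One grammar for alphabetic splicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berstel, Boasson and Fagnot proved that a flat or circular alphabetic splicing system with a context-free initial set generates a context-free language. We give a short proof that treats both cases at once. It consists of one explicit finite grammar and one induction for each inclusion. The only outside result it uses is Chomsky normal form. A variant of the argument shows that, for flat systems, two of the four handles of each rule may have arbitrary length.

## 1. The theorem and earlier work

Let $A$ be a finite alphabet. A *splicing system* consists of an initial set $I$ and a finite set of *rules* $\langle\alpha\,|\,\gamma{-}\delta\,|\,\beta\rangle$, whose *handles* $\alpha,\beta,\gamma,\delta$ are words over $A$. The system is *alphabetic* if all handles have length at most one. It generates the least set that contains $I$ and is closed under the following operation, for every rule.

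* **Flat splicing.** The words $xy$ and $v$ produce $xvy$ if $x\in A^*\alpha$, $y\in\beta A^*$ and $v\in\gamma A^*\delta$.
* **Circular splicing.** A *circular word* ${}^\sim w$ is the class of $w$ under conjugacy, $xy\sim yx$. The circular words ${}^\sim u$ and ${}^\sim v$ produce ${}^\sim(uv)$ if $u\in\beta A^*\alpha$ and $v\in\gamma A^*\delta$.

We identify a set of circular words with its *full linearization*, the union of its classes. As in [1], the set is called context-free when this union is.

**Theorem 1** (Berstel, Boasson and Fagnot [1]). *A flat or circular alphabetic splicing system with a context-free initial set generates a context-free language. A grammar for this language can be computed from the rules and a grammar for the initial set.*

**The known proof.** The only proof I know is that of [1], and the later survey [2] reports the same method. It has the following stages.

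1. The rule set is completed and split into pure rules, which insert strictly inside a word, and concatenation rules.
2. Pure systems are handled by a grammar with infinitely many productions, together with Král's theorem [4] on such grammars.
3. Concatenation systems are handled by a second grammar and a substitution, with a second correctness proof.
4. A weak commutation lemma rearranges sequences of splicings so that all concatenations come first. This allows stages 2 and 3 to be composed.
5. Circular systems are simulated by systems that mix the two kinds of rules.

**What is new.** We allow a concatenation to leave a gap variable at its seam (production (3) below). We then verify the grammar by an invariant that says what each variable can derive. The order of the splicings never has to be changed. This removes the completion, the auxiliary classes of systems, the second grammar with its proof, the commutation lemma, and both substitution theorems.

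The result is an ordinary grammar with $O(m|A|^4)$ productions, where $m$ is the number of productions of a Chomsky normal form grammar for $I$. Section 2 is the whole proof of Theorem 1. Section 3 is a supplement, extending the flat case to systems for which weak commutation is false.

**What is borrowed.** The gap variables, production (4), the classification of words by their end letters, and the rotation argument in Lemma 2 all come from [1]. Variables indexed by two adjacent letters are also the classical tool for insertion grammars with one-letter contexts [5].

## 2. Proof of Theorem 1

Let $L\subseteq A^*$ be the generated language. A splicing with an empty operand returns the other operand. We may therefore assume $\varepsilon\notin I$, and hence $\varepsilon\notin L$, and restore $\varepsilon$ at the end if necessary.

### 2.1. Both kinds of splicing are insertions

In the circular case, add the rule $\langle\delta\,|\,\beta{-}\alpha\,|\,\gamma\rangle$ for each rule $\langle\alpha\,|\,\gamma{-}\delta\,|\,\beta\rangle$. The new rule only exchanges the two operands. Since $uv\sim vu$, the language $L$ is unchanged.

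Call a triple of words $(x,v,y)$ *allowed* if, for some rule, $v\in\gamma A^*\delta$ and

$$
x\in A^*\alpha,\ y\in\beta A^*\quad\text{(flat case)},\qquad\qquad yx\in\beta A^*\alpha\quad\text{(circular case)}.
$$

**Lemma 2.** *$L$ is the least set that contains $I$ and contains $xvy$ whenever it contains $xy$ and $v$ with $(x,v,y)$ allowed.*

*Proof.* In the flat case this is the definition. In the circular case, let $L'$ be this least set. If $xy,v\in L$ and $(x,v,y)$ is allowed, then $L$ contains $yx$, hence $yxv$, hence its conjugate $xvy$. So $L'\subseteq L$.

Conversely, suppose that $u\in\beta A^*\alpha$ and $v\in\gamma A^*\delta$ for some rule, and that all conjugates of $u$ and $v$ lie in $L'$. A conjugate of $uv$ is either $xvy$ with $u=yx$, or $xuy$ with $v=yx$. It lies in $L'$, by the given rule in the first case and by the exchanged rule in the second. Induction on the number of splicings gives $L\subseteq L'$. ∎

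A word of length at most one is its own *type*. The type of a longer word $awb$, with $a,b\in A$, is $ab$. The type of a product is determined by the types of its factors. When $|\lambda|,|\mu|\le1$, membership in $\lambda A^*\mu$ depends only on the type. Since handles have length at most one, the following two facts hold in both cases.

* **(A)** Whether $(x,v,y)$ is allowed depends only on the types of $x$, $v$ and $y$.
* **(B)** If $x$ ends with the letter $a$ and $y$ begins with the letter $b$, then $(x,v,y)$ is allowed if and only if $(a,v,b)$ is.

The rest of the proof uses only Lemma 2, (A) and (B).

### 2.2. The grammar

Let $G$ be a grammar for $I$ in Chomsky normal form [3], whose start symbol $S$ occurs on no right-hand side. The new grammar has two kinds of variables:

* $X_t$, for each variable $X$ of $G$ and each nonempty type $t$;
* a *gap variable* $[a,b]$, for each pair of letters $a,b$.

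For nonempty words $w,x,y$, write $X_w$ for $X_t$, where $t$ is the type of $w$. Write $[x,y]$ for $[a,b]$, where $a$ is the last letter of $x$ and $b$ is the first letter of $y$. The productions are as follows, with $u,v,x,y$ ranging over nonempty words.

$$
\begin{array}{lll}
(1)& X_a\to a & \text{if } X\to a \text{ is in } G,\\[2pt]
(2)& X_{uv}\to Y_u\,[u,v]\,Z_v & \text{if } X\to YZ \text{ is in } G,\\[2pt]
(3)& S_{uv}\to S_u\,[u,v]\,S_v & \text{if } (u,v,\varepsilon) \text{ or } (\varepsilon,u,v) \text{ is allowed},\\[2pt]
(4)& [x,y]\to [x,v]\,S_v\,[v,y] & \text{if } (x,v,y) \text{ is allowed},\\[2pt]
(5)& [x,y]\to\varepsilon .
\end{array}
$$

A new start symbol has one production to each $S_t$.

By (A) and (B), it suffices to take $|u|,|v|\le2$ and $|x|=|y|=1$. So the grammar is finite and computable, and has $O(m|A|^4)$ productions. We show that it generates $L$.

### 2.3. Every word of $L$ is generated

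For a nonempty word $w=a_1\cdots a_n$, put

$$
\widehat w=a_1\,[a_1,a_2]\,a_2\cdots[a_{n-1},a_n]\,a_n,
\qquad\text{so that}\qquad \widehat{uv}=\widehat u\,[u,v]\,\widehat v .
$$

By (5), it suffices to prove $S_w\Rightarrow^*\widehat w$ for all $w\in L$. We use induction on $|w|$.

If $w\in I$, copy a derivation of $w$ in $G$, using (1) and (2). Otherwise, by Lemma 2, $w=xvy$, where $(x,v,y)$ is allowed and $xy$ and $v$ are shorter words of $L$. If $x$ or $y$ is empty, apply (3), and then the induction hypothesis to both factors. If neither is empty, then $w$ has the same type as $xy$. The induction hypothesis and (4) give

$$
S_w=S_{xy}\ \Rightarrow^*\ \widehat x\,[x,y]\,\widehat y
\ \Rightarrow\ \widehat x\,[x,v]\,S_v\,[v,y]\,\widehat y
\ \Rightarrow^*\ \widehat w .
$$

### 2.4. Every generated word is in $L$

Write $w\le w'$ if $w'$ is obtained from $w$ by zero or more steps $xy\mapsto xvy$, where $x,y\ne\varepsilon$, $v\in L$ and $(x,v,y)$ is allowed. Such steps preserve the type, and by Lemma 2 they lead from $L$ into $L$. By (B), $w\le w'$ implies $pwq\le pw'q$ for all words $p,q$.

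Put $K_S=L$. For $X\neq S$, let $K_X$ be the language that $X$ generates in $G$.

**Claim.** *For all $w,z\in A^*$:*

* **(a)** *if $X_t\Rightarrow^* w$, then $w_0\le w$ for some $w_0\in K_X$ of type $t$;*
* **(b)** *if $[a,b]\Rightarrow^* z$, then $ab\le azb$.*

Part (a) implies that $w$ has type $t$, and that $w\in L$ when $X=S$. So the claim finishes the proof.

We prove the claim by induction on the derivation tree, according to the production at its root. Productions (1) and (5) are immediate.

*Productions (2) and (3).* For (3), read $X=Y=Z=S$. Let the three subtrees yield $u,z,v$. By (a), there are $u_0\in K_Y$ and $v_0\in K_Z$, of the types named in the production, with $u_0\le u$ and $v_0\le v$.

The word $u_0v_0$ has type $t$ and belongs to $K_X$. For (2), this is because $X\to YZ$ is in $G$ and $Y,Z\ne S$. For (3), it follows from (A) and Lemma 2. Applying (b) to the middle subtree, we get

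$$
u_0v_0\le uv\le uzv .
$$

*Production (4).* Let the root be $[a,b]$, and let the three subtrees yield $z',v,z''$. By (a), the word $v$ is in $L$ and has the type named in the production. So $(a,v,b)$ is allowed, by (A) and (B). Applying (b) to the two outer subtrees, we get

$$
ab\le avb\le az'vb\le az'vz''b .
$$

This proves the claim and Theorem 1. ∎

## 3. Supplement: long inner handles

Consider the flat system with $I=\{ab,c,d\}$ and the rules $\langle a\,|\,c{-}\varepsilon\,|\,b\rangle$ and $\langle d\,|\,ac{-}\varepsilon\,|\,\varepsilon\rangle$. It produces $acb$ by an interior insertion, and then $dacb$ by a concatenation. No concatenation applies to the initial words, and interior insertions alone cannot give $dacb$. So weak commutation fails for this system; a similar example appears in [1, §7]. Our method does not use commutation, and it covers such systems.

**Theorem 3.** *Suppose that a flat splicing system has a context-free initial set, and that $|\alpha|,|\beta|\le1$ in every rule. Then its language is effectively context-free, whatever the lengths of $\gamma$ and $\delta$.*

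The condition on $\alpha$ and $\beta$ cannot simply be dropped [1, §4.1].

*Proof.* Assume again that $\varepsilon\notin I$. Keep the definitions of allowed triples, gap variables and $\le$. Property (B) still holds.

Choose $k\ge1$ bounding the lengths of all handles. Call $w$ *long* if $w=prq$ with $|p|=|q|=k$, and *short* otherwise. The *skeleton* of this long word is $\sigma(w)=pM_{p,q}q$, where $M_{p,q}$ is a new variable. A short word is its own skeleton.

Let $\Sigma$ consist of all words $pM_{p,q}q$ and all short words of $L$. This finite set is computable, because the operands of a splicing are shorter than its result.

Treat the variables $M_{p,q}$ as extra letters in the definition of "allowed". Then $(x,v,y)$ is allowed if and only if $(x,\sigma(v),y)$ is. Let $F$ be the finite set of words $xsy$ such that $xy,s\in\Sigma$, the triple $(x,s,y)$ is allowed, and the cut between $x$ and $y$ is not next to a variable. Extend the hat notation by putting a gap variable between any two adjacent letters of $A$, and nowhere else.

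The start symbol produces $\widehat s$ for each $s\in\Sigma$. The other productions are (5) and

$$
\begin{array}{lll}
(6)& M_{p,q}\to\xi & \text{if } \widehat p\,\xi\,\widehat q=\widehat f \text{ for some } f\in I\cup F,\\[2pt]
(7)& [a,b]\to[a,s]\,\widehat s\,[s,b] & \text{if } s\in\Sigma \text{ and } (a,s,b) \text{ is allowed}.
\end{array}
$$

For fixed $p,q$, the right-hand sides in (6) are the image of $I\cup F$ under a finite transducer. They therefore form an effectively context-free language [3]. Generating them by a finite grammar with fresh variables gives an equivalent ordinary grammar.

*Every word of $L$ is generated.* Short words are produced by the start symbol and (5). For a long word $w=prq\in L$, write $\widehat w=\widehat p\,\xi\,\widehat q$. It suffices to prove $M_{p,q}\Rightarrow^*\xi$, which we do by induction on $|w|$. If $w\in I$, use (6). Otherwise $w=xvy$, where $xy,v\in L$ and $(x,v,y)$ is allowed.

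If $|x|,|y|\ge k$, then $\sigma(xy)=\sigma(w)$, and the gap $[x,y]$ lies in the part of $\widehat{xy}$ that $M_{p,q}$ derives by induction. Apply (7) to this gap with $s=\sigma(v)$. If $v$ is long, finish with the induction hypothesis for $v$.

Otherwise, the cut between $x$ and $y$ is present in $\sigma(xy)=x'y'$, with the same neighbouring letters and not next to a variable. So $f=x'\sigma(v)y'$ is in $F$. By induction, expanding the $M$-variables of $\widehat f$ gives $\widehat w$. Either $f=w$, or $f$ has at least $k$ letters before its first variable and at least $k$ after its last. In both cases $\widehat f=\widehat p\,\eta\,\widehat q$ for some $\eta$, and $M_{p,q}\Rightarrow\eta\Rightarrow^*\xi$.

*Every generated word is in $L$.* We prove by induction on derivation trees that (b) holds, and that $M_{p,q}\Rightarrow^* r\in A^*$ implies $prq\in L$.

Consider the production at the root, and replace each $M$-variable on its right-hand side by its yield. By induction, each skeleton involved becomes a word of $L$, and the triples involved remain allowed. Thus in (6) the word $f$ becomes a word of $L$. In (7) the skeleton $s$ becomes a word $v$ with $ab\le avb$. By (b) for the subtrees, inserting the yields of the gap variables only moves upward in $\le$. This proves both assertions. The same reasoning, applied to the start productions, shows that every generated word is in $L$. ∎
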